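\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\RK}{\mathcal R_\kappa}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\ }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\noindent
{\Large\textbf{Karamata's theorem for regularised Cauchy transforms:\\[1mm]
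all indices, and a Mercerian converse}}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\textbf{Abstract:}
We characterise those regularised Cauchy transforms $q$ of power-bounded positive measures $\mu$ on the real line which have regularly varying asymptotics at infinity. No index is excluded, and the polynomial part is not normalised. The property holds if and only if $\mu((-r,r))/(rq(rz_0))$ converges for one point $z_0$, and if and only if the direction of a vector of truncated moments converges. This completes a theorem of Langer and Woracek at the integer indices and answers a question of theirs. We also obtain a two-sided estimate and a comparison theorem which need no regular variation.}

\section{Introduction}

Let $\kappa\in\N_0$, and let $\mu$ be a positive measure on $\R$ with $\int(1+t^2)^{-\kappa-1}\dd\mu(t)<\infty$. The regularised Cauchy transforms of $\mu$ are the functions
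\begin{equation}\label{def}
 q(z)=\mathscr C_\kappa[\mu,p](z):=p(z)+(1+z^2)^{\kappa+1}\int_\R\frac1{t-z}\cdot\frac{\dd\mu(t)}{(1+t^2)^{\kappa+1}}
\end{equation}
on the upper half-plane $\C^+$. Here $p(z)=c_{2\kappa+1}z^{2\kappa+1}+\dots+c_0$ is a real polynomial with $c_{2\kappa+1}\ge\int(1+t^2)^{-\kappa-1}\dd\mu(t)$. We write $\RK$ for the set of all these functions; $\mathcal R_0$ is the Nevanlinna class. We say that $q$ has \emph{regular asymptotics with index $\beta$} if there are a regularly varying function $f$ and $\omega\in\C\setminus\{0\}$ such that
\begin{equation}\label{reg}
 \lim_{r\to\infty}\frac{q(rz)}{f(r)}=i\omega\Bigl(\frac zi\Bigr)^{\beta-1}
 \qquad\text{locally uniformly for }z\in\C^+.
\end{equation}
The problem is to find all pairs $(\mu,p)$ with this property.

For Stieltjes transforms of measures on a half-line this is the subject of Karamata's theorem \cite{Ka}. The two-sided problem was studied by M.~Langer and H.~Woracek \cite{LW}. Their main result, \cite[Theorem~5.1]{LW}, takes $\kappa$ minimal, fixes one or two top coefficients of $p$, and compares \eqref{reg} with the conditions
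\begin{itemize}
\item[(a)] $M(r):=\mu((-r,r))$ is regularly varying with index $\beta$;
\item[(a)$'$] $\zeta:=\lim_{r\to\infty}\mu((-r,0))/\mu([0,r))$ exists in $[0,\infty]$.
\end{itemize}
They show that \eqref{reg} is equivalent to (a) and (a)$'$ if $\beta\notin\N_0$, and to (a) if $\beta=0$. For even $\beta>0$ condition (a) is sufficient, and for odd $\beta$ conditions (a) and (a)$'$ with $\zeta\ne1$ are sufficient. Their examples show that these conditions are not necessary. The case of odd $\beta$ and $\zeta=1$ is treated in \cite[Theorem~5.5]{LW} under structural assumptions on $\mu$. Whether \eqref{reg} can fail in this case is left open in \cite[Remark~5.2\,(vi)]{LW}.

Here we solve the problem for all $\beta$ and all $(\mu,p)$. We attach to $q$ an explicit vector $V_q(r)\in\R^{2\kappa+3}$ of truncated moments of $\mu$. Our main result, Theorem~\ref{main}, says that for $q\neq0$ and any $z_0\in\C^+$
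\begin{align*}
 q\text{ has regular asymptotics}
 &\iff \frac{\mu((-r,r))}{r\,q(rz_0)}\text{ converges in }\C\\
 &\iff \frac{V_q(r)}{\|V_q(r)\|}\text{ converges}.
\end{align*}
Neither condition on the right mentions regular variation or an index. Theorem~\ref{explicit} gives necessary and sufficient conditions, in the style of (a) and (a)$'$, for each individual $\beta$. It shows that \eqref{reg} can indeed fail for odd $\beta$ and $\zeta=1$, and that under the normalisation of \cite{LW} the only obstruction is an oscillation of $\arg q(ir)$; see Example~\ref{exodd}.

Theorem~\ref{explicit} also corrects one implication of \cite[Theorem~5.1\,(ii)]{LW}. For even $\beta>0$, relation \eqref{reg} does not imply (a) even if $\int(1+|t|)^{-\beta}\dd\mu(t)<\infty$; see Example~\ref{exeven}.

Two further results hold without regular variation. We always have $|q(rz)|\asymp\|V_q(r)\|$ (Theorem~\ref{size}), and the vectors $V_q$ decide when two transforms are asymptotically equal (Theorem~\ref{compare}).

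A theorem that deduces regular variation from the convergence of a quotient is called Mercerian. For the Stieltjes transform such theorems go back to A.~Edrei and W.H.J.~Fuchs, D.~Drasin and D.F.~Shea; see \cite{Sh} and \cite[Chapter~5]{BGT}. General kernels are treated in \cite{DS76,Jo,BI}. Shea's theorem is used in \cite[Proposition~4.11]{LW} to deduce (a) when $\kappa=0$ and $r\Im q(ir)/M(r)$ has a positive limit. These results concern one unknown function. In our setting both halves of $\mu$ and the polynomial are unknown, and the quotient may tend to $0$.

Several of our tools come from earlier work. Rescaling and compactness are used for Cauchy transforms in \cite{LW} and, at a finite point, in \cite{ELW}. We work with limit sets in the manner of V.S.~Azarin \cite{Az} and with P\'olya peaks as in \cite{DS72}. The reduction to a convolution equation follows the pattern of the Drasin--Shea theorem. Truncated moments are familiar from domains of attraction \cite{Fe,BP}. They play the same role here as the sums $\sum_{|a_k|<r}a_k^{-\rho}$ in the Lindel\"of and Levin--Pfluger theory of entire functions of integer order \cite{Le}.

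The paper is organised as follows. Section~\ref{S2} introduces the truncated moments and contains the results without regular variation. Section~\ref{S3} contains the Mercerian theorem, and Section~\ref{S4} the Abelian direction. The main theorems and the examples are in Section~\ref{S5}. Some standard facts are collected in Appendix~\ref{App}.

\subsection*{Notation}

We put $N:=2\kappa+1$, $\N:=\{1,2,\dots\}$ and $\N_0:=\N\cup\{0\}$. Logarithms and powers are principal branches, and $\|\cdot\|$ is the $\ell^1$-norm. The symbols $f\sim g$, $f\ll g$ and $f\lesssim g$ mean that $f/g$ tends to $1$, tends to $0$, and is bounded, respectively; $f\asymp g$ means $f\lesssim g\lesssim f$. Limits in $r$ are taken as $r\to\infty$. Statements of \cite{LW} are quoted from the arXiv version of July 2023.

\section{Truncated moments of regularised Cauchy integrals}\label{S2}

We use two known facts about $\RK$.
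\begin{itemize}
\item[(F1)] A function $q\in\RK$ determines $\mu$ and $p$, and $\mu$ is given by the Stieltjes inversion formula \cite[Lemma~2.5]{LW}. We call $\mu$ the measure of $q$.
\item[(F2)] Every $q\in\RK$ is a generalised Nevanlinna function with at most $\kappa$ negative squares. Hence, if $q\ne0$, it has at most $\kappa$ zeros in $\C^+$; see \cite{KL} and \cite[Remark~2.7, Theorem~2.8]{LW}.
\end{itemize}

\subsection{Definition of the moment vector}

We first replace the regularisation in \eqref{def} by one that is compatible with rescaling.

\begin{lemma}\label{rep}
Let $\int(1+t^2)^{-\kappa-1}\dd\mu(t)<\infty$ and $r>0$. A function $q$ belongs to $\RK$ and has measure $\mu$ if and only if
\begin{equation}\label{repr}
 q(z)=\sum_{j=0}^Nm_j(r)z^j+\int_{|t|<r}\frac{\dd\mu(t)}{t-z}
 +\int_{|t|\ge r}\Bigl(\frac zt\Bigr)^{N+1}\frac{\dd\mu(t)}{t-z}
\end{equation}
with real numbers $m_j(r)$ such that
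\begin{equation}\label{top}
 m_N(r)\ge\int_{|t|\ge r}t^{-N-1}\dd\mu(t).
\end{equation}
These numbers are determined by $q$ and $r$, and
\begin{equation}\label{incr}
 m_j(r)-m_j(s)=\int_{r\le|t|<s}t^{-j-1}\dd\mu(t),\qquad 0<r<s.
\end{equation}
\end{lemma}

\begin{proof}
Put $W(t,z):=\bigl(\frac{1+z^2}{1+t^2}\bigr)^{\kappa+1}$. The functions \eqref{def} and \eqref{repr} coincide if and only if
\begin{equation}\label{mj}
 \sum_{j=0}^Nm_j(r)z^j=p(z)+\int_{|t|<r}\frac{W(t,z)-1}{t-z}\dd\mu(t)
 +\int_{|t|\ge r}\frac{W(t,z)-(z/t)^{N+1}}{t-z}\dd\mu(t).
\end{equation}
Both integrands are real polynomials in $z$ of degree at most $N$. They are integrable for every $z\in\C^+$, hence so are their coefficients. Thus \eqref{mj} is a bijection between real polynomials $p$ of degree at most $N$ and real tuples $(m_j(r))_{j=0}^N$. The coefficient of $z^N$ is
\[
 m_N(r)=c_N-\int_\R\frac{\dd\mu(t)}{(1+t^2)^{\kappa+1}}+\int_{|t|\ge r}t^{-N-1}\dd\mu(t),
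\]
so \eqref{top} is the condition on $c_N$. Uniqueness follows from (F1), and \eqref{incr} follows from
\begin{equation}\label{geom}
 \frac1{t-z}=\sum_{j=0}^N\frac{z^j}{t^{j+1}}+\Bigl(\frac zt\Bigr)^{N+1}\frac1{t-z}.\qedhere
\end{equation}
\end{proof}

\begin{definition}
For $q\in\RK$ put $m_{-1}(r):=-M(r)$, so that \eqref{incr} holds also for $j=-1$. We call $m_{-1},\dots,m_N$ the \emph{truncated moments} of $q$, and
\[
 V_q(r):=\bigl(r^jm_j(r)\bigr)_{j=-1}^N
\]
its \emph{moment vector}. For another function $Q\in\RK$ we write $m_j^Q$ and $M^Q$.
\end{definition}

\begin{remark}\label{rem}
\hfill
\begin{enumerate}
\item For a Nevanlinna function $q(z)=a+bz+\int\bigl(\frac1{t-z}-\frac t{1+t^2}\bigr)\dd\mu(t)$ we have
\[
 m_0(r)=a-\int_{|t|<r}\frac{t\dd\mu(t)}{1+t^2}+\int_{|t|\ge r}\frac{\dd\mu(t)}{t(1+t^2)},
 \qquad m_1(r)=b+\int_{|t|\ge r}\frac{\dd\mu(t)}{t^2}.
\]
\item By \eqref{geom}, every $q\in\RK$ lies in $\mathcal R_{\kappa+1}$, with the same $m_j$ for $j\le N$. The two new moments are $\int_{|t|\ge r}t^{-j-1}\dd\mu(t)$ for $j=N+1,N+2$, and they tend to $0$.
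\item By \eqref{mj}, the normalisations of $p$ in \cite[Theorem~5.1]{LW} say that $m_N(r)\to0$ and, if $\int(1+|t|)^{-N}\dd\mu(t)<\infty$, that $m_{N-1}(r)\to0$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{elem}
Let $q,\tilde q\in\RK$ and $c,r,\lambda>0$.
\begin{enumerate}
\item The function $z\mapsto cq(rz)$ belongs to $\RK$. Its measure is $B\mapsto\frac cr\mu(rB)$, and its moment vector is $s\mapsto cV_q(rs)$.
\item If $V_q=V_{\tilde q}$ almost everywhere, then $q=\tilde q$.
\item $\|V_q(\lambda r)\|\le(N+3)\max\{\lambda^N,\lambda^{-1}\}\,\|V_q(r)\|$.
\item For compact $K\subseteq\C^+$ there is $C=C(\kappa,K)$ with $|q(rz)|\le C\|V_q(r)\|$ for $z\in K$. In particular, $V_q$ vanishes nowhere if $q\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use \eqref{repr} and \eqref{top} at the radius $rs$ and substitute $t=r\tau$.

(ii) By \eqref{incr} the moments are left-continuous, so they agree everywhere. The increments of $m_{-1}$ determine $\mu(B)+\mu(-B)$ for $B\subseteq(0,\infty)$, and those of $m_0$ determine $\mu(B)-\mu(-B)$ for relatively compact $B\subseteq(0,\infty)$. Moreover, $\mu(\{0\})=M(0+)$. Now use \eqref{repr}.

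(iii) By \eqref{incr} and \eqref{top},
\[
 |m_j(\lambda r)-m_j(r)|\le
 \begin{cases}(\lambda r)^{N-j}m_N(r),&\lambda\ge1,\\ (\lambda r)^{-j-1}M(r),&\lambda\le1.\end{cases}
\]
Multiply by $(\lambda r)^j$ and sum over $j$.

(iv) Since $|t-rz|\ge r\Im z$, relations \eqref{repr} and \eqref{top} give
\[
 |q(rz)|\le\sum_{j=0}^N|z|^jr^j|m_j(r)|+\frac1{\Im z}\Bigl(\frac{M(r)}r+|z|^{N+1}r^Nm_N(r)\Bigr).\qedhere
\]
\end{proof}

\subsection{Compactness and the size of the transform}

The next lemma is a variant of the Grommer--Hamburger theorem; cf.\ \cite[Theorem~2.12]{LW}.

\begin{lemma}\label{compact}
Let $q_k\in\RK$ have measures $\mu_k$, and let $\sup_k\|V_{q_k}(1)\|<\infty$. Then there is $Q\in\RK$, with measure $\nu$, such that along a subsequence $q_k\to Q$ locally uniformly, $\mu_k\to\nu$ vaguely, and
\[
 V_{q_k}(s)\to V_Q(s)\qquad\text{whenever }\nu(\{-s,s\})=0.
\]
If $\inf_k\|V_{q_k}(1)\|>0$, then $Q\ne0$.
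\end{lemma}

\begin{proof}
By Lemma~\ref{elem}\,(iii) the sequence $V_{q_k}(s)$ is bounded for each $s$. In particular, we may assume that $\mu_k\to\nu$ vaguely. Fix $s$ with $\nu(\{-s,s\})=0$, and pass to a subsequence along which $V_{q_k}(s)$ converges.

The measures $t^{-N-1}\dd\mu_k(t)$ on $\{|t|\ge s\}$ have bounded masses by \eqref{top}. They converge vaguely to $t^{-N-1}\dd\nu(t)$, and the mass of this limit is at most $\lim m_N^{q_k}(s)$. Since $t\mapsto1/(t-z)$ is continuous and vanishes at infinity, we can pass to the limit in \eqref{repr} at the radius $s$. By Lemma~\ref{rep} the pointwise limit $Q$ lies in $\RK$, has measure $\nu$, and satisfies $V_Q(s)=\lim V_{q_k}(s)$.

The convergence is locally uniform by Lemma~\ref{elem}\,(iv) and Vitali's theorem. The other radii are handled by \eqref{incr}. If $\inf_k\|V_{q_k}(1)\|>0$, then $V_Q(s)\ne0$ by Lemma~\ref{elem}\,(iii), and hence $Q\ne0$.
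\end{proof}

The terms in \eqref{repr} cannot cancel each other to leading order when $r$ is large.

\begin{theorem}\label{size}
For every compact $K\subseteq\C^+$ there is a constant $C=C(\kappa,K)$ with the following property. If $q\in\RK\setminus\{0\}$, then, for all sufficiently large $r$,
\[
 C^{-1}\|V_q(r)\|\le|q(rz)|\le C\|V_q(r)\|,\qquad z\in K.
\]
\end{theorem}

\begin{proof}
Only the lower bound remains to be shown. Suppose that no constant works. Then for each $k$ there is $q_k\in\RK\setminus\{0\}$ such that $\min_{z\in K}|q_k(rz)|<\frac1k\|V_{q_k}(r)\|$ for arbitrarily large $r$. By (F2) we can choose such an $r=r_k$ for which $q_k(r_kz)\ne0$ when $|z|>\frac1k$. By Lemma~\ref{compact} a subsequence of $q_k(r_k\,\cdot)/\|V_{q_k}(r_k)\|$ converges to some $Q\ne0$. This function has a zero in $K$, which contradicts Hurwitz's theorem.
\end{proof}

\subsection{Comparison of two transforms}

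In the following Abelian--Tauberian theorem the comparison function is an arbitrary non-zero element of $\RK$.

\begin{theorem}\label{compare}
For $q,\tilde q\in\RK\setminus\{0\}$ the following statements are equivalent:
\begin{enumerate}
\item $\tilde q(rz_0)\sim q(rz_0)$ for some $z_0\in\C^+$;
\item $\tilde q(rz)\sim q(rz)$ locally uniformly for $z\in\C^+$;
\item $\int_1^2\|V_{\tilde q}(rs)-V_q(rs)\|\dd s\ll\|V_q(r)\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) or (iii). Then $\|V_{\tilde q}(r)\|\lesssim\|V_q(r)\|$, by Theorem~\ref{size} or by Lemma~\ref{elem}\,(iii) respectively. So every sequence tending to $\infty$ has a subsequence $(r_k)$ along which
\[
 \frac{q(r_k\,\cdot)}{\|V_q(r_k)\|}\to Q,\qquad\frac{\tilde q(r_k\,\cdot)}{\|V_q(r_k)\|}\to\tilde Q
\]
as in Lemma~\ref{compact}. The function $Q$ is zero-free by Theorem~\ref{size}. The moment vectors converge almost everywhere, and boundedly on compact subsets of $(0,\infty)$.

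Under (i), $Q=\tilde Q$ on the ray through $z_0$. Under (iii), used with $r=\lambda r_k$, we have $V_Q=V_{\tilde Q}$ almost everywhere on every interval $[\lambda,2\lambda]$. In both cases $Q=\tilde Q$. Hence (ii) and (iii) hold along $(r_k)$, and therefore as $r\to\infty$. Finally, (ii) trivially implies (i).
\end{proof}

\section{A Mercerian theorem}\label{S3}

This section is devoted to the following result.

\begin{theorem}\label{mercer}
Let $q\in\RK\setminus\{0\}$ and $z_0\in\C^+$. If the limit
\begin{equation}\label{quot}
 \gamma:=\lim_{r\to\infty}\frac{M(r)}{r\,q(rz_0)}
\end{equation}
exists in $\C$, then $q$ has regular asymptotics.
\end{theorem}

The proof needs three lemmas. Let $q\in\RK\setminus\{0\}$. By (F2) the functions
\[
 q_r(z):=\frac{q(rz)}{|q(ir)|}
\]
are defined for large $r$. The \emph{limit set} $\Omega(q)$ consists of all locally uniform limits of sequences $q_{r_k}$ with $r_k\to\infty$.

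\begin{lemma}\label{limset}
\hfill
\begin{enumerate}
\item The family $(q_r)$, $r$ large, is relatively compact. The set $\Omega(q)$ is non-empty and connected. Its elements $Q$ lie in $\RK$, are zero-free and satisfy $|Q(i)|=1$.
\item If $r_k\to\infty$ and $q_{r_k}\to Q$, then the measures and moment vectors converge as in Lemma~\ref{compact}.
\item The function $q$ has regular asymptotics if and only if $\Omega(q)$ consists of one function. In this case one can take $f(r)=|q(ir)|$, this function has index $\beta-1$, and $\beta\in[0,N+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{size} gives $\|V_{q_r}(1)\|\asymp1$, and $|q_r|\asymp1$ on compact sets. Together with Lemma~\ref{compact} and (F1) this proves (ii) and all of (i) except connectedness. That holds because $\Omega(q)$ is the decreasing intersection of the compact connected sets $\overline{\{q_r:r\ge R\}}$.

Clearly \eqref{reg} implies that $q_r$ converges. Conversely, let $\Omega(q)=\{Q\}$, so that $q_r\to Q$, and put $f(r):=|q(ir)|$. Then $f(\lambda r)/f(r)\to|Q(i\lambda)|>0$ for all $\lambda>0$. Hence $f$ is regularly varying with some index $\beta-1$. From $q_r(i\lambda)=q_{\lambda r}(i)f(\lambda r)/f(r)$ we get $Q(i\lambda)=Q(i)\lambda^{\beta-1}$, and \eqref{reg} follows. Lemma~\ref{elem}\,(iii) and Theorem~\ref{size} show that $-1\le\beta-1\le N$.
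\end{proof}

Next we show that different growth rates cannot coexist in a limit set of exponential polynomials. For the terminology see Appendix~\ref{App}.

\begin{lemma}\label{peaks}
Let $S\subseteq\C$ be finite. Assume that, for each $Q\in\Omega(q)$, the function $E_Q(x):=Q(ie^x)$ is an exponential polynomial with exponents in $S$. Then all exponents of all functions $E_Q$, $Q\in\Omega(q)$, have the same real part.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\sigma\in\R\setminus\Re S$ and $Q_+,Q_-\in\Omega(q)$, possibly equal, such that $E_{Q_+}$ has an exponent with real part greater than $\sigma$ and $E_{Q_-}$ has one with real part less than $\sigma$.

For large $x$ put $h(x):=\log|q(ie^x)|-\sigma x$. This function is continuous. By Theorem~\ref{size} and Lemma~\ref{elem}\,(iii),
\begin{equation}\label{lip}
 |h(x)-h(x')|\le C(1+|x-x'|)\qquad\text{for large }x,x'.
\end{equation}
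If $x_k\to\infty$ and $q_{\exp x_k}\to Q$, then
\begin{equation}\label{hlim}
 h(x_k+y)-h(x_k)\to\log|E_Q(y)|-\sigma y,\qquad y\in\R.
\end{equation}
By Lemma~\ref{exppol}\,(i) the right-hand side is unbounded above on $y>0$ for $Q=Q_+$, and on $y<0$ for $Q=Q_-$. So for each $k$ there are points $k<a_k<a_k'<b_k'<b_k$ with
\[
 h(a_k')-h(a_k)\ge k,\qquad h(b_k')-h(b_k)\ge k.
\]
Let $x_k$ be a point where $h$ attains its maximum over $[a_k,b_k]$. By \eqref{lip} both $x_k-a_k$ and $b_k-x_k$ tend to $\infty$. A subsequence of $q_{\exp x_k}$ converges to some $Q\in\Omega(q)$, and \eqref{hlim} gives $|E_Q(y)|\le e^{\sigma y}$ for all $y\in\R$. By Lemma~\ref{exppol}\,(i) every exponent of $E_Q$ has real part $\sigma$. This is impossible, since $E_Q\ne0$ and $\sigma\notin\Re S$.
\end{proof}

We now study the equation satisfied by the limit functions when $\gamma\ne0$. Write
\[
 w_0:=\log z_0=u+i\theta,\qquad c:=\frac{z_0}\gamma=|c|e^{i\varphi},\qquad A:=N+2,
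\]
and define the real entire functions
\begin{equation}\label{Delta}
 g(b):=|c|e^{-ub}\,\frac{\sin\frac{\pi b}2}{\frac{\pi b}2}\,
 \cos\Bigl(\varphi+\Bigl(\frac\pi2-\theta\Bigr)b\Bigr),\qquad
 \Delta(b):=b\bigl(1+g(b)\bigr).
\end{equation}
Either $g$ vanishes identically, or $|g(b)|\to\infty$ as $b\to\infty$ in the strip $|\Re b|\le A$. In both cases $|\Delta|\ge1$ outside a compact part of this strip, and $\Delta$ has finitely many zeros in the strip. Let $\Pi$ be the monic polynomial with exactly these zeros, counted with multiplicity. It has real coefficients.

\begin{lemma}\label{exact}
Let $\gamma\ne0$, and let $Q\in\RK$ satisfy
\begin{equation}\label{eq}
 M^Q(s)=\gamma sQ(sz_0),\qquad s>0.
\end{equation}
Then $F(x):=M^Q(e^x)$ solves the differential equation $\Pi(\frac{\mathrm d}{\mathrm dx})F=0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the measure of $Q$. The function $F$ is continuous, and $0\le F(x)\le C(1+e^{(N+1)x})$.

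\step1 Let $\psi$ be entire and real on $\R$, with $\psi(w)$ and $\psi'(w)$ of order $\mathrm O(e^{-A|\Re w|})$ in every horizontal strip. Let $\Gamma$ be the ray from $0$ through $z_0$, oriented outwards. We claim that
\begin{equation}\label{inv}
 \int_{\R\setminus\{0\}}\psi(\log|t|)\dd\nu(t)
 =\frac1\pi\Im\int_\Gamma\bigl[\psi(\log z)-\psi(\log(-z))\bigr]Q(z)\dd z.
\end{equation}
Insert the representation \eqref{repr} of $Q$ with $r=1$. On $\Gamma$ we have $|t-z|\ge|z|\sin\theta$, and the square bracket is $\mathrm O(\min\{|z|^A,|z|^{-A}\})$. So Fubini's theorem applies, and it suffices to replace $Q$ by one of the monomials or kernels in \eqref{repr}. Each of them is a real rational function of $z$ which is $\mathrm O(|z|^N)$ at infinity. The kernels have a single finite pole, at $z=t$, with residue $-1$.

For such a function, $\frac1\pi\Im\int_\Gamma$ equals $\frac1{2\pi i}(\int_\Gamma-\int_{\overline\Gamma})$. This path is the negatively oriented boundary of the sector containing $(0,\infty)$, where $\psi(\log z)$ is analytic. It is also the positively oriented boundary of the sector containing $(-\infty,0)$, where $\psi(\log(-z))$ is analytic. Arcs near $0$ and $\infty$ contribute nothing in the limit. By the residue theorem, a kernel with $t\ne0$ yields $\psi(\log|t|)$, while the monomials and the kernel with $t=0$ yield $0$. This proves \eqref{inv}.

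\step2 The left-hand side of \eqref{inv} equals $\int\psi\dd F=-\int\psi'F\dd x$. On the right-hand side put $z=e^{x+w_0}$; then $Q(z)\dd z=cF(x)\dd x$ by \eqref{eq}. We obtain
\begin{equation}\label{weak}
 \int_\R F(x)\,(L\psi)(x)\dd x=0,
\end{equation}
where
\begin{align*}
 (L\psi)(x):=\psi'(x)&+\frac c{2\pi i}\bigl[\psi(x+w_0)-\psi(x+w_0-i\pi)\bigr]\\
 &-\frac{\overline c}{2\pi i}\bigl[\psi(x+\overline{w_0})-\psi(x+\overline{w_0}+i\pi)\bigr].
\end{align*}
Using $1-e^{\pm i\pi b}=\mp2ie^{\pm i\pi b/2}\sin\frac{\pi b}2$, we see that $L$ maps $e^{-bx}$ to $-\Delta(b)e^{-bx}$.

\step3 The quotient $\Pi/\Delta$ is analytic and polynomially bounded on the closed strip $|\Re b|\le A$. For $y\in\R$ put
\[
 \psi(w):=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{\Pi(b)}{\Delta(b)}\,e^{b^2+b(y-w)}\dd b.
\]
The integral does not depend on $\sigma\in[-A,A]$. The function $\psi$ is entire and real on $\R$, and the choices $\sigma=\pm A$ give the decay required in Step~1. With $G(x):=(4\pi)^{-1/2}e^{-x^2/4}$ we have
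\[
 (L\psi)(x)=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Pi(b)e^{b^2+b(y-x)}\dd b
 =-\Pi\Bigl(\frac{\mathrm d}{\mathrm dy}\Bigr)G(y-x).
\]
So \eqref{weak} says that $G*F$ lies in the finite-dimensional space $X:=\ker\Pi(\frac{\mathrm d}{\mathrm dx})$.

Convolution with $G$ is injective on continuous functions of at most exponential growth. Indeed, $G*H=0$ means that the two-sided Laplace transform of $H(x)e^{-x^2/4}$ vanishes. Convolution with $G$ also maps $X$ into itself, and hence onto itself. Therefore $F\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mercer}]
By Lemma~\ref{limset}\,(iii) we have to show that $\Omega(q)$ has only one element.

\step1 Let $r_k\to\infty$ and $q_{r_k}\to Q$. For all but countably many $s>0$, Lemma~\ref{limset}\,(ii) gives
\[
 M^Q(s)=\lim_{k\to\infty}\frac{M(r_ks)}{r_k|q(ir_k)|}
 =\lim_{k\to\infty}\frac{M(r_ks)}{r_ks\,q(r_ksz_0)}\cdot s\,q_{r_k}(sz_0)=\gamma sQ(sz_0).
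\]
By left-continuity, every $Q\in\Omega(q)$ satisfies \eqref{eq} for all $s$.

\step2 Let $\gamma=0$. Then every $Q\in\Omega(q)$ has measure zero, so it is a real polynomial of degree at most $N$. By Lemma~\ref{peaks} there is $n$ with $\Omega(q)\subseteq\{z^n,-z^n\}$. Since $\Omega(q)$ is connected, it has one element.

\step3 Let $\gamma\ne0$. For $Q\in\Omega(q)$ the function $F(x)=M^Q(e^x)$ is non-decreasing, and it is positive because $Q$ is zero-free. By Lemma~\ref{exact} it is an exponential polynomial whose exponents are zeros of $\Pi$. Analytic continuation of \eqref{eq} gives
\begin{equation}\label{QF}
 Q(e^w)=\gamma^{-1}e^{-(w-w_0)}F(w-w_0),\qquad0<\Im w<\pi.
\end{equation}
So the exponents of $E_Q$ are those of $F$ minus $1$. By Lemma~\ref{peaks} all exponents of $F$ have the same real part $\beta$, and $\beta$ does not depend on $Q$.

\step4 We claim that $F(x)=Ce^{\beta x}$ with some $C>0$. If $\beta=0$, then $F-F(-\infty)$ has only imaginary exponents and tends to $0$ at $-\infty$. It vanishes by Lemma~\ref{exppol}\,(i).

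Let $\beta\ne0$. By Lemma~\ref{exppol}\,(ii), $\beta$ itself is an exponent of $F$. Thus $g(\beta)=-1$, and in particular $\beta\ne2$. In \eqref{Delta} insert the product
\[
 \frac{\sin\frac{\pi b}2}{\frac{\pi b}2}=\prod_{k=1}^\infty\Bigl(1-\frac b{2k}\Bigr)\Bigl(1+\frac b{2k}\Bigr).
\]
Every factor of $g$, including the exponential and the cosine, has modulus at $\beta+i\tau$ at least as large as at $\beta$. Keeping the gain from the factor $1-\frac b2$, we obtain
\[
 |g(\beta+i\tau)|^2\ge1+\frac{\tau^2}{(2-\beta)^2},\qquad\tau\in\R.
\]
Hence $\beta$ is the only zero of $\Delta$ on the line $\Re b=\beta$. Its multiplicity is at most $2$, since otherwise $|g(\beta+i\tau)|^2=1+\mathrm O(|\tau|^3)$ as $\tau\to0$. So $F(x)=(C+C'x)e^{\beta x}$, and positivity on $\R$ forces $C'=0$ and $C>0$.

By \eqref{QF} every $Q\in\Omega(q)$ is a positive multiple of $\gamma^{-1}(z/z_0)^{\beta-1}$. The multiple is fixed by $|Q(i)|=1$.
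\end{proof}

\section{The Abelian direction}\label{S4}

For $\beta\in[0,N+1]$ we consider the condition
\begin{itemize}
\item[(P$_\beta$)] $m_j(r)\to0$ for every integer $j$ with $\beta-1<j\le N$.
\end{itemize}
It says that $q$ contains no polynomial term of degree greater than $\beta-1$. Items (i) and (ii) of the next proposition are essentially contained in \cite[Theorem~5.1]{LW}; we include them because one proof covers all three items.

\begin{proposition}\label{abel}
Let $q\in\RK$ satisfy {\rm(P$_\beta$)} with $\beta\in[0,N+1]$, and let $f$ be regularly varying with index $\beta-1$. If $\beta=0$, assume that $M(r)\sim rf(r)$. If $\beta>0$, assume that
\begin{equation}\label{cpm}
 c_+:=\lim_{r\to\infty}\frac{\mu([0,r))}{rf(r)},\qquad c_-:=\lim_{r\to\infty}\frac{\mu((-r,0))}{rf(r)}
\end{equation}
exist in $[0,\infty)$. Then the following relations hold locally uniformly on $\C^+$.
\begin{enumerate}
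\item If $\beta=0$, then $q(rz)/f(r)\to-1/z$.
\item If $\beta\notin\N_0$, then
$\displaystyle\frac{q(rz)}{f(r)}\to\frac{\pi\beta}{\sin\pi\beta}\bigl(c_+(-z)^{\beta-1}-c_-z^{\beta-1}\bigr)$.
\item Let $\beta\in\N$ and $n:=\beta-1$. Assume that $c_+=c_-$, and that $c_+=0$ if $\beta$ is even. Then
\[
 \frac{q(rz)-m_n(r)(rz)^n}{f(r)}\to i\pi\beta c_+z^n.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Remark~\ref{rem}\,(ii) we may increase $\kappa$ and assume that $N>\beta$. In each item denote the function on the left-hand side by $\hat q_r$. It lies in $\RK$ and has the measure $\mu_r(B):=\mu(rB)/(rf(r))$.

\step1 The measures $\mu_r$ converge vaguely to a measure $\nu$. If $\beta=0$, then $\nu=\delta_0$; otherwise $\nu([0,s))=c_+s^\beta$ and $\nu((-s,0))=c_-s^\beta$. Choose $\varepsilon>0$ smaller than the distance from $\beta$ to $\mathbb Z\setminus\{\beta\}$. By Potter's bounds \eqref{potter} there are $C$ and $r_1$ with
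\begin{equation}\label{pot}
 \mu_r((-s,s))\le C\max\{s^{\beta+\varepsilon},s^{\beta-\varepsilon}\},\qquad r\ge r_1,\ rs\ge r_1.
\end{equation}

\step2 We compute the limits of the moments of $\hat q_r$ at the radius $1$. For $j>\beta-1$, condition (P$_\beta$) and \eqref{incr} give
\[
 m_j^{\hat q_r}(1)=\int_{|t|\ge1}t^{-j-1}\dd\mu_r(t)\to\int_{|t|\ge1}t^{-j-1}\dd\nu(t).
\]
Here we used that, by \eqref{pot} and a dyadic decomposition, the part $|t|\ge R$ contributes $\mathrm O(R^{\beta+\varepsilon-j-1})$ uniformly in $r$. For $0\le j<\beta-1$ we have
\[
 m_j^{\hat q_r}(1)=\frac{r^jm_j(r_1)}{f(r)}-\int_{r_1/r\le|t|<1}t^{-j-1}\dd\mu_r(t)\to-\int_{|t|<1}t^{-j-1}\dd\nu(t),
\]
since $r^j\ll f(r)$ and the part $|t|<\delta$ contributes $\mathrm O(\delta^{\beta-\varepsilon-j-1})$. The moment with $j=-1$ tends to $-\nu((-1,1))$. In item (iii) the moment with $j=n$ is $0$.

\step3 By Step~2 we can apply Lemma~\ref{compact}. Let $Q$ be the limit of $\hat q_r$ along some sequence $r_k\to\infty$. Its measure is $\nu$, and by \eqref{incr}
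\[
 m_j^Q(s)=\int_{|t|\ge s}\frac{\dd\nu(t)}{t^{j+1}}\quad(j>\beta-1),\qquad
 m_j^Q(s)=-\int_{|t|<s}\frac{\dd\nu(t)}{t^{j+1}}\quad(j<\beta-1).
\]
In item (i), formula \eqref{repr} now gives $Q(z)=-1/z$. In item (iii) we have $m_n^Q(s)=0$ for all $s$, because either $\nu=0$, or $\nu$ is symmetric and $t^{-n-1}$ is odd.

So $V_Q(s)=s^{\beta-1}V_Q(1)$ in items (ii) and (iii). By Lemma~\ref{elem}\,(i),\,(ii) this means $Q(sz)=s^{\beta-1}Q(z)$, that is, $Q(z)=az^{\beta-1}$ with $a\in\C$. Stieltjes inversion gives
\[
 \Im a=\pi\beta c_+,\qquad\Im\bigl(ae^{i\pi(\beta-1)}\bigr)=\pi\beta c_-.
\]
In item (ii) these equations determine $a$, and the stated limit satisfies them. In item (iii) with even $\beta$ we have $V_Q=0$, so $Q=0$. In item (iii) with odd $\beta$ the measure $\nu$ is symmetric and $m_j^Q=0$ for all even $j$. Then \eqref{repr} shows that $Q(i)\in i\R$, and hence $\Re a=0$. In every case $Q$ is the stated function, independently of the sequence.
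\end{proof}

\section{Abelian--Tauberian theorems}\label{S5}

\subsection{The general characterisation}

We can now prove our main theorem. The number $\kappa$ need not be minimal, and $p$ is subject only to the condition in the definition of $\RK$.

\begin{theorem}\label{main}
Let $q=\mathscr C_\kappa[\mu,p]\in\RK\setminus\{0\}$ and $z_0\in\C^+$. The following statements are equivalent:
\begin{enumerate}
\item $q$ has regular asymptotics with some index $\beta$;
\item the limit $\displaystyle\lim_{r\to\infty}\frac{\mu((-r,r))}{r\,q(rz_0)}$ exists in $\C$;
\item the limit $\displaystyle v=(v_j)_{j=-1}^N:=\lim_{r\to\infty}\frac{V_q(r)}{\|V_q(r)\|}$ exists.
\end{enumerate}
If they hold, then $\beta\in[0,2\kappa+2]$, and one can take $f(r)=\|V_q(r)\|$ in \eqref{reg}. If $v_{-1}\ne0$, then $\beta=2v_1/(v_1-v_{-1})$. If $v_{-1}=0$, then $\beta\in\N$, and $v_{\beta-1}$ is the only non-zero entry of $v$.
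\end{theorem}

\begin{proof}
\step1 Assume (i). Then $q_r\to Q$, where $Q$ is a non-zero multiple of $z^{\beta-1}$. The measure of $Q$ has no atoms at $\pm1$. Lemma~\ref{limset} gives $\beta\in[0,N+1]$ and
\[
 \frac{V_q(r)}{|q(ir)|}\to V_Q(1)\ne0,\qquad\frac{M(r)}{r\,q(rz_0)}\to\frac{M^Q(1)}{Q(z_0)}.
\]
This proves (ii), (iii) and the assertion about $f$. If $v_{-1}=0$, then $M^Q=0$ by homogeneity. In this case $Q=\pm z^{\beta-1}$ is a polynomial, and $v$ has the stated form.

\step2 The implication (ii)$\Rightarrow$(i) is Theorem~\ref{mercer}.

\step3 Assume (iii). If $v_{-1}=0$, then (ii) holds with limit $0$ by Theorem~\ref{size}, and (i) follows.

Let $v_{-1}\ne0$, so that $v_{-1}<0$, and let $Q\in\Omega(q)$. By Lemma~\ref{limset}\,(ii) and left-continuity, $V_Q(s)=\|V_Q(s)\|v$ for all $s>0$. Since $V_Q$ vanishes nowhere, we have $M^Q>0$ and
\begin{equation}\label{VQ}
 V_Q(s)=\frac{M^Q(s)}{s|v_{-1}|}\,v.
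\end{equation}
Put $Y(s):=s^{-2}M^Q(s)$ and $\vartheta:=v_1/|v_{-1}|$, so that $m_1^Q=\vartheta Y$. Integration by parts in \eqref{incr} with $j=1$ yields
\[
 (1+\vartheta)\bigl(Y(r)-Y(s)\bigr)=2\int_r^s\frac{Y(t)}t\dd t,\qquad0<r<s.
\]
Hence $\vartheta\ne-1$, and $M^Q(s)=Cs^\beta$ with $C>0$ and $\beta=\frac{2\vartheta}{1+\vartheta}=\frac{2v_1}{v_1-v_{-1}}$. By \eqref{VQ} and Lemma~\ref{elem}\,(ii), the vector $v$ determines $Q$ up to a positive factor. This factor is fixed by $|Q(i)|=1$, so (i) follows from Lemma~\ref{limset}\,(iii). The index is $\beta$ because $V_Q(s)=s^{\beta-1}V_Q(1)$.
\end{proof}

\begin{remark}
\hfill
\begin{enumerate}
\item Theorems~\ref{size}, \ref{compare} and \ref{main} also hold for $r\downarrow0$, with regular variation at $0$. Only two choices in the proofs change. In Theorem~\ref{size} take $r_k$ so small that $q_k(r_kz)\ne0$ for $|z|<k$, and in Lemma~\ref{peaks} take $a_k<a_k'<b_k'<b_k<-k$.
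\item By the factorisation theorem of \cite{DLLS}, every generalised Nevanlinna function $q$ can be multiplied by a non-zero polynomial $D$, non-negative on $\R$, so that $Dq\in\RK$ for some $\kappa$; see \cite[Remark~2.7, Theorem~2.8]{LW}. The factor $D$ only shifts the index in \eqref{reg}. Thus Theorem~\ref{main}, applied to $Dq$, decides \eqref{reg} for all generalised Nevanlinna functions, including those with $\beta<0$.
\end{enumerate}
\end{remark}

\subsection{The individual indices}

Recall the conditions (a) and (a)$'$ from the Introduction. The cases (iii) and (iv) below are those which are not characterised in \cite{LW}. By \eqref{incr}, the function that governs them is
\[
 m_{\beta-1}(r)=m_{\beta-1}(1)-\int_{1\le|t|<r}t^{-\beta}\dd\mu(t),\qquad r>1.
\]

\begin{theorem}\label{explicit}
Let $q=\mathscr C_\kappa[\mu,p]\in\RK\setminus\{0\}$ and $\beta\in[0,2\kappa+2]$. For $\beta\in\N$ consider the statements
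\begin{itemize}
\item[\rm(c)] $m_{\beta-1}(r)\ne0$ for large $r$, and $M(r)\ll r^\beta|m_{\beta-1}(r)|$;
\item[\rm(d)] {\rm(a)} holds, {\rm(a)$'$} holds with $\zeta=1$, and $r^\beta m_{\beta-1}(r)/M(r)$ has a finite limit.
\end{itemize}
Then $q$ has regular asymptotics with index $\beta$ if and only if {\rm(P$_\beta$)} holds together with
\begin{enumerate}
\item condition {\rm(a)}, when $\beta=0$;
\item conditions {\rm(a)} and {\rm(a)$'$}, when $\beta\notin\N_0$;
\item condition {\rm(c)}, when $\beta\in2\N$; here {\rm(c)} is equivalent to slow variation of $|m_{\beta-1}|$;
\item condition {\rm(c)} or condition {\rm(d)}, when $\beta\in2\N-1$.
\end{enumerate}
If this is the case and $\beta\in\N$, then, locally uniformly on $\C^+$,
\begin{equation}\label{formula}
 q(rz)\sim\Bigl(m_{\beta-1}(r)+\frac{i\pi\beta}2\cdot\frac{M(r)}{r^\beta}\Bigr)(rz)^{\beta-1}.
\end{equation}
For odd $\beta$, relation \eqref{formula} already follows from {\rm(P$_\beta$)}, {\rm(a)} and {\rm(a)$'$} with $\zeta=1$.
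\end{theorem}

\begin{proof}
When $\beta\in\N$ we write $n:=\beta-1$.

\step1 We start with necessity. Let $f(r):=|q(ir)|$ and $q_r\to Q=az^{\beta-1}$, $a\ne0$, and let $\nu$ be the measure of $Q$. By Theorem~\ref{size} we have $|m_j(r)|\lesssim r^{-j}f(r)$, which gives (P$_\beta$).

The measure $\nu$ satisfies $\nu(sB)=s^\beta\nu(B)$. By Lemma~\ref{limset}\,(ii), $M(r)/(rf(r))\to\nu((-1,1))$. If $\beta>0$, then $\nu$ has no atoms, and \eqref{cpm} holds with $c_+=\nu([0,1))$ and $c_-=\nu((-1,0))$. If $\beta\notin\N$, then $Q$ is not a polynomial, so $\nu((-1,1))>0$. This gives the conditions in (i) and (ii).

Let $\beta\in\N$. Then $\nu$ has the density $\frac1\pi(\Im a)t^n$. Since $\nu$ is positive, $\Im a=0$ if $\beta$ is even. In either case $c_+=c_-=\frac{\Im a}{\pi\beta}$. Comparing Proposition~\ref{abel}\,(iii) with $q_r\to az^n$, we find
\[
 \frac{r^nm_n(r)}{f(r)}\to\Re a,\qquad\frac{M(r)}{rf(r)}\to\frac{2\Im a}{\pi\beta}.
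\]
If $\Im a=0$, this gives (c). If $\Im a>0$, then $\beta$ is odd and (d) holds.

\step2 Sufficiency in (i) and (ii) follows from Proposition~\ref{abel} with $f(r)=M(r)/r$. The limit is not zero because its measure is not zero.

\step3 Assume (c). For $\lambda\ge1$ relation \eqref{incr} gives
\[
 |m_n(r)-m_n(\lambda r)|\le r^{-\beta}M(\lambda r)\ll|m_n(\lambda r)|,
\]
uniformly for bounded $\lambda$. So $m_n$ eventually has constant sign, and $|m_n|$ is slowly varying. If also (P$_\beta$) holds, then Proposition~\ref{abel}\,(iii) applies with $f(r)=r^n|m_n(r)|$ and $c_\pm=0$. It yields $q(rz)\sim m_n(r)(rz)^n$, which proves \eqref{reg} and \eqref{formula}.

\step4 Let $\beta$ be odd, and assume (P$_\beta$), (a) and (a)$'$ with $\zeta=1$. Proposition~\ref{abel}\,(iii) with $f(r)=M(r)/r$ and $c_\pm=\frac12$ gives
\[
 \frac{r\,q(rz)}{M(r)}=\Bigl(\frac{r^\beta m_n(r)}{M(r)}+\frac{i\pi\beta}2\Bigr)z^n+\mathrm o(1).
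\]
The bracket has modulus at least $\frac{\pi\beta}2$, so \eqref{formula} holds. Under (d) the bracket converges, and \eqref{reg} follows.

\step5 It remains to show that slow variation of $\ell:=|m_n|$ implies (c) when $\beta\in2\N$. In this case $m_n$ is non-increasing by \eqref{incr}, so it eventually has constant sign, and
\[
 M(r)-M(r/2)\le r^\beta\bigl(m_n(r/2)-m_n(r)\bigr)\ll r^\beta\ell(r).
\]
Given $\delta>0$, choose $r_1$ such that the left-hand side is at most $\delta r^\beta\ell(r)$ for $r\ge r_1$, and such that \eqref{potter} holds for $\ell$ with $\varepsilon=\beta/2$. Summing over the radii $2^{-k}r\ge r_1$, we get
\[
 M(r)\le M(r_1)+2\delta r^\beta\ell(r)\sum_{k=0}^\infty2^{-k\beta/2}.
\]
Since $r^\beta\ell(r)\to\infty$ and $\delta$ is arbitrary, (c) follows.
\end{proof}

The first example answers the question in \cite[Remark~5.2\,(vi)]{LW}, for every odd index.

\begin{example}\label{exodd}
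Let $\beta=2\kappa+1$. Put $\eta(t):=\frac{\cos(\log\log t)}{\log t}$ for $t\ge e$ and $\eta(t):=0$ for $0\le t<e$. Since $|\eta|\le1$,
\[
 \mathrm d\mu(t):=t^{2\kappa}\bigl(1+\eta(|t|)\sgn t\bigr)\dd t
\]
is a positive measure. We have $M(r)=2r^\beta/\beta$, and $\zeta=1$ because $\eta(t)\to0$. Let $p$ be any real polynomial of degree $N$ with $c_N=\int(1+t^2)^{-\kappa-1}\dd\mu(t)$. Then the standing assumptions of \cite[Theorem~5.1]{LW} hold, and so do (a), (a)$'$ and (P$_\beta$). By \eqref{incr},
\[
 m_{2\kappa}(r)=m_{2\kappa}(e)-2\int_e^r\frac{\eta(t)}t\dd t=m_{2\kappa}(e)-2\sin(\log\log r).
\]
Formula \eqref{formula} gives
\[
 q(rz)\sim\bigl(m_{2\kappa}(e)-2\sin(\log\log r)+i\pi\bigr)(rz)^{2\kappa}.
\]
So $q(ir)/|q(ir)|$ does not converge, and \eqref{reg} fails for every $f$ and $\omega$.
\end{example}

The second example shows that (a) is not necessary for even $\beta>0$, even under an integrability assumption.

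\begin{example}\label{exeven}
Let $\beta=2\kappa+2$ and
\[
 \mu:=\sum_{k=1}^\infty\frac{e^{\beta k}}{k^2}\bigl(\delta_{e^k}+\delta_{-e^k}\bigr).
\]
Then $\int(1+|t|)^{-\beta}\dd\mu(t)<\infty$. Choose $p$ with $c_N=\int(1+t^2)^{-\kappa-1}\dd\mu(t)$, so that the standing assumptions of \cite[Theorem~5.1]{LW} hold. Condition (P$_\beta$) is void, and
\[
 m_{\beta-1}(r)=2\sum_{k\ge\log r}k^{-2}\sim\frac2{\log r}.
\]
By Theorem~\ref{explicit} we have $q(rz)\sim2(rz)^{\beta-1}/\log r$, so \eqref{reg} holds. However, $M$ is constant on each interval $(e^k,e^{k+1}]$, so (a) fails.

The converse implication stated for this case in \cite[Theorem~5.1\,(ii)]{LW} therefore has to be replaced by Theorem~\ref{explicit}\,(iii). It rests on the Tauberian half of \cite[Theorem~A.7]{LW} at the index $1$, where the monotone density theorem does not give regular variation. The facts (F1) and (F2) are independent of this.
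\end{example}

\appendix
\section{Regularly varying functions and exponential polynomials}\label{App}

A positive measurable function $f$, defined for large $r$, is regularly varying with index $\alpha$ if $f(\lambda r)/f(r)\to\lambda^\alpha$ for all $\lambda>0$. It is slowly varying if $\alpha=0$. We use two standard results. If $f(\lambda r)/f(r)$ has a finite positive limit for every $\lambda>0$, then $f$ is regularly varying \cite[Theorem~1.4.1]{BGT}. If $f$ has index $\alpha$ and $\varepsilon>0$, then there is $r_1$ such that Potter's bounds
\begin{equation}\label{potter}
 \frac{f(rs)}{f(r)}\le2\max\{s^{\alpha+\varepsilon},s^{\alpha-\varepsilon}\},\qquad r\ge r_1,\ rs\ge r_1,
\end{equation}
hold \cite[Theorem~1.5.6]{BGT}. In particular, $r^{\alpha-\varepsilon}\ll f(r)\ll r^{\alpha+\varepsilon}$ for every $\varepsilon>0$.

An \emph{exponential polynomial} is a finite sum $E(x)=\sum_bP_b(x)e^{bx}$ with distinct $b\in\C$ and complex polynomials $P_b$. Its \emph{exponents} are the $b$ with $P_b\ne0$.

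\begin{lemma}\label{exppol}
Let $E\ne0$ be an exponential polynomial and $\sigma\in\R$.
\begin{enumerate}
\item If $E(x)=\mathrm O(e^{\sigma x})$ as $x\to+\infty$, then all exponents satisfy $\Re b\le\sigma$. If $E(x)=\mathrm o(e^{\sigma x})$, they satisfy $\Re b<\sigma$. For $x\to-\infty$ the same holds with the inequalities reversed.
\item If $E\ge0$ on $\R$ and all exponents have real part $\sigma$, then $\sigma$ is an exponent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_0$ be the largest real part of an exponent, and let $d$ be the largest degree of a polynomial $P_b$ with $\Re b=\sigma_0$. Then
\[
 E(x)=x^de^{\sigma_0x}\bigl(T(x)+\mathrm o(1)\bigr),\qquad x\to+\infty,
\]
with a non-zero finite sum $T(x)=\sum_{\tau\in\R}a_\tau e^{i\tau x}$. Since $T$ is almost periodic, each of its values is a cluster value at $+\infty$. This proves (i) at $+\infty$; for $-\infty$ replace $x$ by $-x$.

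In (ii) it shows that $T\ge0$. Taking mean values in $T^2\le(\sup T)\,T$ gives $0<\sum|a_\tau|^2\le(\sup T)\,a_0$. Hence $a_0\ne0$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Az} V.S.~Azarin, \emph{Growth Theory of Subharmonic Functions}, Birkh\"auser, Basel, 2009.
\bibitem{BP} H.~Bercovici and V.~Pata, Stable laws and domains of attraction in free probability theory (with an appendix by P.~Biane), \emph{Ann.\ of Math.} 149 (1999), 1023--1060.
\bibitem{BGT} N.H.~Bingham, C.M.~Goldie and J.L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.
\bibitem{BI} N.H.~Bingham and A.~Inoue, Extension of the Drasin--Shea--Jordan theorem, \emph{J.\ Math.\ Soc.\ Japan} 52 (2000), 545--559.
\bibitem{DLLS} A.~Dijksma, H.~Langer, A.~Luger and Yu.~Shondin, A factorization result for generalized Nevanlinna functions of the class $\mathcal N_\kappa$, \emph{Integral Equations Operator Theory} 36 (2000), 121--125.
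\bibitem{DS72} D.~Drasin and D.F.~Shea, P\'olya peaks and the oscillation of positive functions, \emph{Proc.\ Amer.\ Math.\ Soc.} 34 (1972), 403--411.
\bibitem{DS76} D.~Drasin and D.F.~Shea, Convolution inequalities, regular variation and exceptional sets, \emph{J.\ Analyse Math.} 29 (1976), 232--293.
\bibitem{ELW} B.~Eichinger, M.~Luki\'c and H.~Woracek, Necessary and sufficient conditions for universality limits, arXiv:2409.18045.
\bibitem{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.
\bibitem{Jo} G.S.~Jordan, Regularly varying functions and convolutions with real kernels, \emph{Trans.\ Amer.\ Math.\ Soc.} 194 (1974), 177--194.
\bibitem{Ka} J.~Karamata, Neuer Beweis und Verallgemeinerung der Tauberschen S\"atze, welche die Laplacesche und Stieltjessche Transformation betreffen, \emph{J.\ Reine Angew.\ Math.} 164 (1931), 27--39.
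\bibitem{KL} M.G.~Krein and H.~Langer, \"Uber einige Fortsetzungsprobleme, die eng mit der Theorie hermitescher Operatoren im Raume $\Pi_\kappa$ zusammenh\"angen.~I, \emph{Math.\ Nachr.} 77 (1977), 187--236.
\bibitem{LW} M.~Langer and H.~Woracek, Karamata's theorem for regularized Cauchy transforms, \emph{Proc.\ Roy.\ Soc.\ Edinburgh Sect.~A} (2024), doi:10.1017/prm.2023.128; arXiv version of July 2023.
\bibitem{Le} B.Ya.~Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed., American Mathematical Society, Providence, 1980.
\bibitem{Sh} D.F.~Shea, On a complement to Valiron's Tauberian theorem for the Stieltjes transform, \emph{Proc.\ Amer.\ Math.\ Soc.} 21 (1969), 1--9.
\end{thebibliography}}

\end{document}
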